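\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\W}{\mathbf W}
\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathbf I}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Quasilinear and Hessian equations with exponential reaction:\\ a short proof of the theorems of Nguyen and V\'eron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of the theorems of Nguyen and V\'eron on the equations $-\Delta_pu=P(u)+\mu$ and $F_k[-u]=P(u)+\mu$, where $P(u)\sim e^{au^\beta}$ and $\mu$ is a nonnegative measure. It covers bounded domains, the whole space and the associated Wolff integral equations. Existence under a bound on a fractional maximal function of $\mu$, and the necessary condition in terms of Orlicz capacities, are both deduced from one elementary pointwise inequality. No good-$\lambda$ inequality or Whitney decomposition is used.
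\end{abstract}

\section{Introduction}

In what follows $\Omega$ is a bounded domain of $\RN$ or $\RN$ itself, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and $F_k[u]$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. We fix $a>0$, $\beta\ge1$ and an integer $l\ge1$, and put
\[
H_l(s)=\sum_{j\ge l}\frac{s^j}{j!},\qquad P(s)=P_{l,a,\beta}(s)=H_l(as^\beta).
\]
Given a nonnegative Radon measure $\mu$, we look for nonnegative solutions of
\begin{equation}\label{PL}
-\Delta_pu=P(u)+\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and of
\begin{equation}\label{HE}
F_k[-u]=P(u)+\mu\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega.
\end{equation}
For $\Omega=\RN$ the boundary condition means $\inf_{\RN}u=0$. Phuc and Verbitsky \cite{PV1,PV2} characterized the solvability of these problems when $P$ is replaced by a power. The exponential case is due to Nguyen and V\'eron \cite{NV}. The purpose of this paper is to prove their results more simply.

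Measures are nonnegative and are extended by zero outside their domain. A function $f\ge0$ is identified with $f\,dx$, and $\nu_E$ is the restriction of $\nu$ to $E$. Balls are open, and $B_r=B_r(0)$. Let $p>1$, $0<\alpha p<N$, $0<T\le\infty$ and $\eta=(p-1)(\beta-1)/\beta$. We set
\[
\W^T_{\alpha,p}[\nu](x)=\int_0^T\Big(\frac{\nu(B_t(x))}{t^{N-\alpha p}}\Big)^{\frac1{p-1}}\frac{dt}t,\qquad
[\nu]_T=\sup_{x\in\RN,\ 0<t\le T}\frac{\nu(B_t(x))}{t^{N-\alpha p}}\big(\max\{-\ln t,\ln2\}\big)^{\eta}.
\]
Since $x\mapsto\nu(B_t(x))$ is lower semicontinuous, $[\nu]_T$ equals the norm $\|\mathbf M^\eta_{\alpha p,T}[\nu]\|_{L^\infty(\RN)}$ of the fractional maximal potential used in \cite{NV}. Given $0<R<\infty$, we write
\[
\lambda_R=[1]_R^{-1}\,dx,\qquad \lambda_\infty=[\chi_{B_R}]_\infty^{-1}\chi_{B_R}\,dx,\qquad c_p=\max\{1,4^{\frac{2-p}{p-1}}\}.
\]
The necessary conditions involve the function
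\[
Q_p(s)=\sum_{q\ge l}\frac1{q!}\Big(\frac sq\Big)^{\frac{\beta q}{p-1}}\quad\text{if }p\ne2,\qquad Q_2(s)=H_l(s^\beta),
\]
its conjugate $Q_p^*(r)=\sup_{s\ge0}(rs-Q_p(s))$, and the capacities
\[
\Capa_{\mathcal K,Q_p^*}(E)=\inf\Big\{\int_{\RN}Q_p^*(f)\,dx:\ f\ge0,\ \mathcal K*f\ge\chi_E\Big\}.
\]
Here $\mathcal K$ is the Bessel kernel $\G_{\alpha p}$ or the Riesz kernel $\I_{\alpha p}(x)=(N-\alpha p)^{-1}|x|^{\alpha p-N}$.

The five theorems below are Theorems 1.1--1.6 of \cite{NV}. In the first two, $\alpha=1$, $1<p<N$, and $K_1=K_1(N,p)$ is the constant in the potential estimates \eqref{KM} and \eqref{KMg}.

\begin{theorem}\label{T1}
Let $l\beta>p-1$, let $\Omega$ be bounded and let $R=2\diam\Omega$. There is $M=M(N,p,l,a,\beta,R)>0$ with the following property. If $[\mu]_R\le M$ and
\[
U=2c_pK_1\W^R_{1,p}[M\lambda_R+\mu],
\]
then $P(U)\in L^1(\Omega)$, and \eqref{PL} has a renormalized solution with $0\le u\le U$ everywhere in $\Omega$.

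Conversely, let $u\ge0$ be a renormalized solution of \eqref{PL} with $P(u)\in L^1(\Omega)$, and let $K\subset\Omega$ be compact. Then
\[
\int_EP(u)\,dx+\mu(E)\le C\Capa_{\G_p,Q_p^*}(E)\quad\text{for all Borel sets }E\subset K,
\]
where $C$ depends only on $N,p,l,a,\beta$ and $\dist(K,\partial\Omega)$. Moreover $u\in W^{1,p_1}_0(\Omega)$ for $1\le p_1<p$.
\end{theorem}

\begin{theorem}\label{T2}
Let $l\beta>\frac{N(p-1)}{N-p}$, $\Omega=\RN$ and $R>0$. There is $M=M(N,p,l,a,\beta,R)>0$ with the following property. If $\supp\mu\subset B_R$, $[\mu]_\infty\le M$ and $U=2c_pK_1\W^\infty_{1,p}[M\lambda_\infty+\mu]$, then $P(U)\in L^1(\RN)$, and \eqref{PL} has a $p$-superharmonic solution with $u\le U$ everywhere.

Conversely, if $u$ is a $p$-superharmonic solution of \eqref{PL} with $P(u)\in L^1_{loc}(\RN)$, then
\[
\int_EP(u)\,dx+\mu(E)\le C\Capa_{\I_p,Q_p^*}(E)\quad\text{for all Borel sets }E,
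\]
with $C=C(N,p,l,a,\beta)$. Moreover $u\in W^{1,p_1}_{loc}(\RN)$ for $1\le p_1<p$.
\end{theorem}

For the Hessian equation we take $1\le k<N/2$, $\alpha=\frac{2k}{k+1}$ and $p=k+1$. A solution is a function $u\ge0$ such that $-u$ is $k$-convex and the equation holds in the sense of Hessian measures. If $\Omega$ is bounded, $u$ must also be continuous near $\partial\Omega$, up to the boundary. The constant $K_2=K_2(N,k)$ is that of Theorem \ref{Hfacts}.

\begin{theorem}\label{T3}
Let $l\beta>k$, let $\Omega$ be a bounded uniformly $(k-1)$-convex domain and let $R=2\diam\Omega$. Let $0\le\varphi\in C(\partial\Omega)$ and $\mu=\mu'+f$, where $\mu'$ has compact support in $\Omega$ and $f\in L^s(\Omega)$ for some $s>\frac N{2k}$. There are $b,M_1,M_2>0$, depending only on $N,k,l,a,\beta,R$, with the following property. If $[\mu]_R\le M_1$, $\max\varphi\le M_2$ and
\[
U=2K_2\W^R_{\frac{2k}{k+1},k+1}[\mu]+b,
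\]
then $P(U)\in L^1(\Omega)$, and \eqref{HE} has a solution with $u\le U$ everywhere in $\Omega$.

Conversely, if $u$ solves \eqref{HE}, $P(u)\in L^1(\Omega)$ and $K\subset\Omega$ is compact, then
\[
\int_EP(u)\,dx+\mu(E)\le C\Capa_{\G_{2k},Q_{k+1}^*}(E)\quad\text{for all Borel sets }E\subset K,
\]
where $C$ depends only on $N,k,l,a,\beta$ and $\dist(K,\partial\Omega)$.
\end{theorem}

\begin{theorem}\label{T4}
Let $l\beta>\frac{Nk}{N-2k}$, $\Omega=\RN$ and $R>0$. There is $M=M(N,k,l,a,\beta,R)>0$ with the following property. If $\supp\mu\subset B_R$, $[\mu]_\infty\le M$ and $U=2K_2\W^\infty_{\frac{2k}{k+1},k+1}[M\lambda_\infty+\mu]$, then $P(U)\in L^1(\RN)$, and \eqref{HE} has a solution with $u\le U$ everywhere.

Conversely, if $u$ solves \eqref{HE} and $P(u)\in L^1_{loc}(\RN)$, then
\[
\int_EP(u)\,dx+\mu(E)\le C\Capa_{\I_{2k},Q_{k+1}^*}(E)\quad\text{for all Borel sets }E,
\]
with $C=C(N,k,l,a,\beta)$.
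\end{theorem}

For general $\alpha$ and $p$ we treat two cases together:
\[
\text{(L)}\quad T=R<\infty,\quad l\beta>p-1;\qquad\qquad
\text{(G)}\quad T=\infty,\quad l\beta>\frac{N(p-1)}{N-\alpha p}.
\]

\begin{theorem}\label{T5}
Assume {\rm(L)} or {\rm(G)}. Let $\varepsilon>0$, let $f\ge0$ be measurable and put $\mu_1=P_{l,a+\varepsilon,\beta}(f)$. There is $M\in(0,1]$, depending only on $N,\alpha,p,l,a,\beta,\varepsilon,R$, with the following property. Suppose that $[\mu]_T\le M$ and $[\mu_1]_T\le M$, and in case {\rm(G)} that $\mu$ and $f$ are supported in $B_R$. Then
\begin{equation}\label{WE}
u=\W^T_{\alpha,p}[P(u)+\mu]+f\quad\text{in }\RN
\end{equation}
has a solution such that
\[
0\le u\le U:=2c_p\W^T_{\alpha,p}[M\lambda_T+\mu]+2c_p\W^T_{\alpha,p}[M\lambda_T+\mu_1]+f.
\]
The function $P(U)$ is locally integrable in case {\rm(L)} and integrable in case {\rm(G)}.

Conversely, if $u\ge0$ solves \eqref{WE} and $P(u)\in L^1_{loc}(\RN)$, then
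\begin{equation}\label{WEc}
\int_EP(u)\,dx+\int_EP(f)\,dx+\mu(E)\le C\Capa_{\mathcal K,Q_p^*}(E)\quad\text{for all Borel sets }E.
\end{equation}
Here $\mathcal K=\G_{\alpha p}$ in case {\rm(L)}, $\mathcal K=\I_{\alpha p}$ in case {\rm(G)}, and $C=C(N,\alpha,p,l,a,\beta,T)$. In case {\rm(L)}, if $[\mu_1]_R\le1$, then $P(f)$ may be replaced by $P_{l,a+\varepsilon,\beta}(f)$ in \eqref{WEc}.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{NV}, inequality \eqref{WEc} is printed with $P_{l,a+\varepsilon,\beta}(f)$ and a constant independent of $\varepsilon$. That form has to be read under the smallness assumption on $\mu_1$, as above. Indeed, take $\mu=0$, let $u$ be a small positive constant, and let $f=u-\W^R_{\alpha,p}[P(u)]>0$. Then \eqref{WE} holds and $B_1$ has finite capacity, but $\int_{B_1}P_{l,a+\varepsilon,\beta}(f)\,dx\to\infty$ as $\varepsilon\to\infty$.
\end{remark}

Both halves of the proof in \cite{NV} rest on good-$\lambda$ inequalities with exponential decay \cite{HJ,BNV}. For existence, they give local exponential integrability of Wolff potentials. For the converse, they give a comparison of Wolff and Riesz potentials in every $L^q$, with constants tracked in $q$, which is then summed over $q$. In their recent extension of the existence theorem to Carnot groups, Ma and Wang \cite{MW} shorten the step that follows exponential integrability. Below the critical exponent they still obtain that integrability from a Whitney decomposition and a good-$\lambda$ inequality.

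Our proof is organized around the condition
\begin{equation}\label{tail}
\int_r^R\Big(\frac{\nu(B_t(x))}{t^{N-\alpha p}}\Big)^{\frac1{p-1}}\frac{dt}t\le\Lambda\Big(\ln\frac{eR}r\Big)^{1/\beta}\qquad\text{for all }x\in\RN,\ 0<r\le R.
\end{equation}
The hypothesis for existence implies \eqref{tail} at once. The main observation is that the measure $P(u)+\mu$ of any solution also satisfies \eqref{tail} away from the boundary. Under \eqref{tail}, a suitable exponential of the Wolff or Bessel potential is bounded pointwise in terms of a linear potential (Lemma \ref{key}), and the latter is integrated by Fubini's theorem. This gives both halves. In bounded domains, the estimates on potentials need nothing else except the inequalities of H\"older and Young. For Riesz capacities we also use the centered maximal theorem and Wolff's inequality for a single exponent, whose proof is included. The results quoted from PDE theory all concern equations without reaction term.

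Several ideas are borrowed. The splitting in Lemma \ref{key} is Hedberg's \cite{He}. Elementary arguments of this kind are known for Riesz potentials of Morrey functions \cite{MNOS}, and for Wolff potentials at the critical exponent \cite{MW}. The use of H\"older's inequality and of decay at infinity in Theorem \ref{absorb} appears in \cite{MW}. The scaling in $M$, the monotone iteration, the duality step, and the use of the maximal function in the Riesz case follow \cite{PV1,NV}.

\section{Potential estimates and Wolff integral equations}

In this section $l\beta>p-1$. We abbreviate
\[
\sigma=\alpha p,\quad m=p-1,\quad \tau=\frac{l\beta}m>1,\quad D_t\nu(x)=t^{\sigma-N}\nu(B_t(x)),\quad L(r)=\ln\frac{eR}r,
\]
and drop the indices $\alpha,p$ from $\W$. Thus
\[
\W^T[\nu]=\int_0^T(D_t\nu)^{1/m}\frac{dt}t,\qquad \I_\sigma*\nu=\int_0^\infty D_t\nu\,\frac{dt}t.
\]
Constants depend only on $N,\alpha,p,l,a,\beta,R$ and on those of the parameters $A,c,\Lambda,\theta,\kappa$ that occur in the hypotheses. They never depend on $M$ or on the measures.

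The power series of $P$ and $Q_p$, the inequality $(\sum_1^4s_i)^{1/m}\le c_p\sum_1^4s_i^{1/m}$, and the monotonicity of $t\mapsto\nu(B_t(x))$ give respectively
\begin{gather}
P(\theta s)\le\theta^{l\beta}P(s),\qquad Q_p(\theta s)\le\theta^\tau Q_p(s)\qquad(0\le\theta\le1),\label{hom}\\
\W^T[\nu_1+\dots+\nu_4]\le c_p\big(\W^T[\nu_1]+\dots+\W^T[\nu_4]\big),\label{sub}\\
(D_r\nu)^{1/m}\le C\int_r^{2r}(D_t\nu)^{1/m}\frac{dt}t.\label{one}
\end{gather}

If $[\nu]_R\le2$, then $(D_t\nu)^{1/m}\le CL(t)^{\frac1\beta-1}$ for $t\le R$. Integrating, we find that
\begin{equation}\label{MtoT}
[\nu]_R\le2\quad\text{implies \eqref{tail} with }\Lambda=C.
\end{equation}
In turn, \eqref{tail} implies
\begin{equation}\label{balls}
D_t\nu(x)\le CL(t)^{m/\beta}\quad(0<t\le R),\qquad \nu(B_{2R}(x))\le C.
\end{equation}
For $t\le R/2$ this follows from \eqref{one}, and the larger balls are covered by boundedly many balls of radius $R/2$.

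We shall use the linear potential
\[
g_\nu(x)=\int_{B_R(x)}|x-y|^{\frac\sigma2-N}\,d\nu(y).
\]
Its kernel is integrable, so Fubini's theorem gives
\begin{equation}\label{fub}
\int_{B_R(x)}g_\nu\,dy\le C\nu(B_{2R}(x)),\qquad \int_{\RN}g_\nu\,dy\le C\nu(\RN).
\end{equation}

\begin{lemma}\label{key}
Let $\theta,\kappa,A>0$ and $x\in\RN$. If $\int_r^R(D_t\nu(x))^\theta\frac{dt}t\le AL(r)^\kappa$ for all $0<r\le R$, then
\[
\int_0^R(D_t\nu(x))^\theta\frac{dt}t\le C\big(\ln(e+g_\nu(x))\big)^\kappa.
\]
\end{lemma}

\begin{proof}
We may assume that $g=g_\nu(x)$ is finite. By the definition of $g$ we have $D_t\nu(x)\le t^{\sigma/2}g$ for $t\le R$. Take $r=R(e+g)^{-2/\sigma}$. The integral over $(0,r)$ is at most $C(r^{\sigma/2}g)^\theta\le C$. The integral over $(r,R)$ is at most $A\big(1+\frac2\sigma\ln(e+g)\big)^\kappa$.
\end{proof}

The next theorem provides the supersolutions for all the existence results.

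\begin{theorem}\label{absorb}
Assume {\rm(L)} or {\rm(G)}, and let $A>0$. There is $M\in(0,1]$, depending only on $N,\alpha,p,l,a,\beta,R,A$, with the following property. Let $[\mu]_T\le M$, with $\supp\mu\subset B_R$ in case {\rm(G)}. Then the function $h=P(A\W^T[M\lambda_T+\mu])$ belongs to $L^{2N/\sigma}_{loc}(\RN)$, is integrable in case {\rm(G)}, and satisfies
\[
\W^T[h]\le\W^T[M\lambda_T]\quad\text{in }\RN.
\]
\end{theorem}

\begin{proof}
The measure $\nu=\lambda_T+\mu/M$ satisfies \eqref{tail} by \eqref{MtoT}. In case (G) its total mass is at most $C$, so that $\W^\infty[\nu]\le\W^R[\nu]+C$. In both cases Lemma \ref{key} gives $(\W^T[\nu])^\beta\le C\ln(e+g_\nu)$. Hence we can fix $\delta>0$, independent of $M$ and $\mu$, such that
\[
h_0:=P(\delta\W^T[\nu])\le(e+g_\nu)^{\frac\sigma{2N}}.
\]
By \eqref{fub} and \eqref{balls}, $\int_{B_R(x)}h_0^{2N/\sigma}dy\le C$ for every $x$. H\"older's inequality then gives $D_th_0\le Ct^{\sigma/2}$ for $t\le R$, and so $\W^R[h_0]\le C$. We claim that
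\begin{equation}\label{h0}
\W^T[h_0]\le C\,\W^T[\lambda_T].
\end{equation}
In case (L) this is already proved, because $\W^R[\lambda_R]$ is a positive constant.

In case (G), for $|x|\ge2R$ we have $\W^\infty[\nu](x)\le C|x|^{-(N-\sigma)/m}$, and therefore $h_0(x)\le C|x|^{-\tau(N-\sigma)}$. Since $\tau(N-\sigma)>N$, it follows that $\|h_0\|_{L^1}\le C$, and then $\W^\infty[h_0]\le\W^R[h_0]+C\le C$. For $|x|\ge4R$ we also have
\[
\W^\infty[h_0](x)\le C\int_0^{|x|/2}\big(t^\sigma|x|^{-N}\big)^{\frac1m}\frac{dt}t+C\int_{|x|/2}^\infty t^{\frac{\sigma-N}m}\frac{dt}t\le C|x|^{-\frac{N-\sigma}m}.
\]
On the other hand, integration over $t>R+|x|$ gives $\W^\infty[\lambda_\infty](x)\ge C^{-1}(R+|x|)^{-(N-\sigma)/m}$. This proves \eqref{h0}.

Finally $h=P(AM^{1/m}\W^T[\nu])$. If $AM^{1/m}\le\delta$, then $h\le CM^\tau h_0$ by \eqref{hom}. This gives the integrability statements, and \eqref{h0} gives
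\[
\W^T[h]\le CM^{(\tau-1)/m}\,\W^T[M\lambda_T].
\]
Since $\tau>1$, it remains to take $M$ small.
\end{proof}

In particular, let $K_0>0$ and take $A=2c_pK_0$. By \eqref{sub}, the function $U=2c_pK_0\W^T[M\lambda_T+\mu]$ satisfies
\begin{equation}\label{super}
K_0\W^T[P(U)+\mu]\le c_pK_0\big(\W^T[M\lambda_T]+\W^T[\mu]\big)\le U.
\end{equation}

We turn to the necessary conditions.

\begin{theorem}\label{nec}
Let $\omega$ be a Radon measure on $\RN$ and let $c>0$.

\noindent{\bf1.} Let $S$ be a Borel set. If $P(c\W^{2R}[\omega])\,dx\le d\omega$ on $\{\dist(\cdot,S)<2R\}$, then $\omega_S$ satisfies \eqref{tail} with $\Lambda=C$.

\noindent{\bf2.} If $\omega$ satisfies \eqref{tail}, then $\omega(E)\le C\Capa_{\G_\sigma,Q_p^*}(E)$ for all Borel sets $E$.
\end{theorem}

\begin{proof}
{\bf1.} It suffices to consider $r\le R/2$ and points $x$ such that $B_R(x)$ meets $S$. Put
\[
J=\int_r^R(D_t\omega(x))^{1/m}\frac{dt}t<\infty.
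\]
If $y\in B_r(x)$ and $t\ge r$, then $B_t(x)\subset B_{2t}(y)$. Hence $c\W^{2R}[\omega]\ge c_1J$ on $B_r(x)$, with $c_1=2^{(\sigma-N)/m}c$. Integrating the hypothesis over $B_r(x)$ and using \eqref{one}, we obtain
\begin{equation}\label{test}
r^\sigma P(c_1J)\le CD_r\omega(x)\le CJ^m,
\end{equation}
with constants independent of $R$. There is $c_2>0$ such that $P(c_1s)\ge c_2s^me^{c_2s^\beta}$ for $s\ge1$. So either $J\le1$ or $e^{c_2J^\beta}\le Cr^{-\sigma}$. In both cases $J\le CL(r)^{1/\beta}$.

{\bf2.} Since the capacity is monotone, we may assume that $E$ is bounded. Put $\nu=\omega_E$, $\mathcal K=\G_\sigma$ and $V=\mathcal K*\nu$. Then
\begin{equation}\label{two}
V\le C\int_0^RD_t\nu\,\frac{dt}t+C,\qquad \int_{\RN}\min\{V,1\}^\tau dx\le C\omega(E).
\end{equation}
Indeed, $\G_\sigma(z)\le C|z|^{\sigma-N}$ for $|z|<R/2$ and $\G_\sigma(z)\le Ce^{-|z|/2}$ otherwise \cite[\S1.2]{AH}. Together with \eqref{balls} this gives the first inequality. The second holds because $\min\{V,1\}^\tau\le V$ and $\G_\sigma\in L^1$. The rest of the proof uses only \eqref{two} and the fact that $\nu$ satisfies \eqref{tail}.

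Let $\kappa=1/\beta$ if $p=2$, and $\kappa=1+m/\beta$ if $p\ne2$. Then $\int_r^RD_t\nu\frac{dt}t\le CL(r)^\kappa$, by \eqref{tail} in the first case and by \eqref{balls} in the second. Lemma \ref{key} and \eqref{two} yield
\begin{equation}\label{Vlog}
V^{1/\kappa}\le C\ln(e+g_\nu).
\end{equation}
This exponent matches the growth of $Q_p$. For $p=2$ we have $Q_2(s)\le s^\tau e^{s^{1/\kappa}}$. For $p\ne2$, put $\gamma=\beta/m$. Since $q^q\ge q!$ and $\gamma=(1+\gamma)/\kappa$,
\[
Q_p(s)\le\sum_{q\ge l}\frac{s^{\gamma q}}{(q!)^{1+\gamma}}\le s^\tau\sum_{j\ge0}\Big(\frac{s^{j/\kappa}}{j!}\Big)^{1+\gamma}\le s^\tau e^{(1+\gamma)s^{1/\kappa}}.
\]
In both cases $Q_p(s)\le C\min\{s,1\}^\tau e^{Cs^{1/\kappa}}$. By \eqref{Vlog} there is a constant $\delta\in(0,1)$ such that $Q_p(\delta V)\le C\min\{V,1\}^\tau(e+g_\nu)$. Now \eqref{two} and \eqref{fub} give
\[
\int_{\RN}Q_p(\delta V)\,dx\le C_0\,\omega(E).
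\]
Let $f\ge0$ satisfy $\mathcal K*f\ge\chi_E$, and let $0<\theta\le1$. By Fubini's theorem, Young's inequality and \eqref{hom},
\[
\theta\delta\,\omega(E)\le\int_{\RN}\theta\delta Vf\,dx\le\int_{\RN}Q_p^*(f)\,dx+C_0\theta^\tau\omega(E).
\]
Choose $\theta$ with $C_0\theta^{\tau-1}\le\delta/2$, absorb the last term, and take the infimum over $f$.
\end{proof}

These are all the estimates needed for bounded domains. The Riesz kernel is not integrable at infinity, so for it the second inequality in \eqref{two} needs another argument. We use the following form of Wolff's inequality \cite{HW}. The proof by summation by parts is in the spirit of \cite{COV}.

\begin{lemma}\label{wolff}
If $\nu$ is a finite measure and $v_j=D_{2^j}\nu$, then $\int(\I_\sigma*\nu)^\tau dx\le C\sum_{j\in\mathbb Z}\int v_j^\tau dx$.
\end{lemma}

\begin{proof}
Let $S_j=\sum_{i\ge j}v_i$. Summing a geometric series gives $S_j^{\tau-1}\le C\sup_{i\ge j}2^{\sigma(i-j)/2}v_i^{\tau-1}$. Since $\I_\sigma*\nu\le C\sum_jv_j$ and $S_j\to0$ as $j\to+\infty$,
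\begin{equation}\label{parts}
(\I_\sigma*\nu)^\tau\le C\sum_j(S_j^\tau-S_{j+1}^\tau)\le C\sum_jv_jS_j^{\tau-1}\le C\sum_j\sum_{i\ge j}2^{\sigma(i-j)/2}v_jv_i^{\tau-1}.
\end{equation}
For $\psi\ge0$ let $\mathcal A_j\psi(y)$ be the mean of $\psi$ over $B_{2^j}(y)$. By Fubini's theorem, $\int v_j\psi\,dx=|B_1|2^{j\sigma}\int\mathcal A_j\psi\,d\nu$. If $x,z\in B_{2^i}(y)$, then $v_i(x)\le4^Nv_{i+2}(z)$. So $\mathcal A_j(v_i^{\tau-1})\le C\mathcal A_i(v_{i+2}^{\tau-1})$ for $j\le i$, and
\[
\int v_jv_i^{\tau-1}dx\le C2^{\sigma(j-i)}\int v_iv_{i+2}^{\tau-1}dx\le C2^{\sigma(j-i)}\int v_{i+2}^\tau dx.
\]
Now integrate \eqref{parts} and sum first over $j\le i$.
\end{proof}

\begin{theorem}\label{necR}
Let $\omega$ be a Radon measure and let $c>0$. If $P(c\W^\infty[\omega])\,dx\le d\omega$ on $\RN$, then $\omega(E)\le C\Capa_{\I_\sigma,Q_p^*}(E)$ for all Borel sets $E$, with $C=C(N,\alpha,p,l,a,\beta,c)$.
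\end{theorem}

\begin{proof}
Let $E$ be bounded, $\nu=\omega_E$ and $V=\I_\sigma*\nu$. By Part 1 of Theorem \ref{nec}, $\nu$ satisfies \eqref{tail} with $R=1$. By the proof of Part 2, it suffices to check \eqref{two} with $R=1$.

Here \eqref{test} is available for every $r>0$, with $2r$ in place of $R$. Since $P(c_1J)\ge C^{-1}J^{m\tau}$, it gives $D_r\omega\le CJ^m\le Cr^{-\sigma/(\tau-1)}$. Hence $\int_1^\infty D_t\nu\frac{dt}t\le C$, which proves the first inequality.

For the second, let $\mathcal M(x)=\sup_{t>0}\omega(E\cap B_t(x))/\omega(B_t(x))$, with $0/0=0$. By $l\beta\ge1$ and \eqref{one},
\[
\sum_j(D_{2^j}\nu)^\tau\le\mathcal M^\tau\Big(\sum_j(D_{2^j}\omega)^{1/m}\Big)^{l\beta}\le C\mathcal M^\tau P(c\W^\infty[\omega]).
\]
The centered maximal operator of a Radon measure $\omega$ is bounded on $L^\tau(\omega)$, with a bound depending only on $N$ and $\tau$ \cite[Theorem 2.19]{Mat}. So Lemma \ref{wolff} gives $\int V^\tau dx\le C\int\mathcal M^\tau d\omega\le C\omega(E)$.
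\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Put $\rho=(1+\varepsilon/a)^{1/\beta}$, and define $\rho'>0$ by $2/\rho'+1/\rho=1$. For nonnegative numbers we have $s_1+s_2+s_3\le\max\{\rho's_1,\rho's_2,\rho s_3\}$. Apply Theorem \ref{absorb} with $A=2c_p\rho'$ to $\mu$ and to $\mu_1$, and call the resulting functions $h$ and $h_1$. Since $P(\rho f)=\mu_1$, we get $P(U)\le h+h_1+\mu_1$. This proves the integrability of $P(U)$. By \eqref{sub} it also gives
\[
\W^T[P(U)+\mu]+f\le c_p\big(\W^T[h]+\W^T[\mu]+\W^T[h_1]+\W^T[\mu_1]\big)+f\le U.
\]
Thus the sequence $u_0=0$, $u_{j+1}=\W^T[P(u_j)+\mu]+f$ is nondecreasing and bounded by $U$. By monotone convergence its limit solves \eqref{WE}.

Conversely, let $u$ be a solution and $\omega=P(u)+\mu$. Then $f\le u$ and $P(\W^T[\omega])\,dx\le d\omega$. In case (L), \eqref{WEc} follows from Theorem \ref{nec} with $S=\RN$ and $R/2$ in place of $R$. In case (G) it follows from Theorem \ref{necR}. The last assertion follows from \eqref{MtoT} and Part 2 of Theorem \ref{nec}, applied to $\mu_1$.
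\end{proof}

\section{The quasilinear Dirichlet problem}

Let $\Omega$ be bounded, $d(x)=\dist(x,\partial\Omega)$, $\alpha=1$ and $1<p<N$. For a finite measure $\nu$ on $\Omega$, a \emph{solution with datum $\nu$} means a renormalized solution, in the sense of \cite{DMOP}, of $-\Delta_pv=\nu$ in $\Omega$, $v=0$ on $\partial\Omega$. Such a solution is nonnegative and satisfies the equation in distributions. It has a $p$-superharmonic representative, which we always use. We need the following known facts. Items (i) and (iv) are from \cite{DMOP}, and items (ii) and (iii) are Theorem 2.1 and Lemma 6.9 of \cite{PV1}.

\begin{theorem}\label{Pfacts}
Let $\nu$ be a finite measure on $\Omega$ and let $v$ be a solution with datum $\nu$.
\begin{enumerate}
\item[(i)] For $j>0$, the function $v\wedge j=\min\{v,j\}$ lies in $W^{1,p}_0(\Omega)$, and $\int_\Omega|\nabla(v\wedge j)|^pdx\le j\nu(\Omega)$.
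\item[(ii)] For every $x\in\Omega$,
\begin{equation}\label{KM}
K_1^{-1}\W^{d(x)/3}[\nu](x)\le v(x)\le K_1\W^{2\diam\Omega}[\nu](x).
\end{equation}
\item[(iii)] For every finite measure $\nu'\ge\nu$ there is a solution $v'\ge v$ with datum $\nu'$.
\item[(iv)] If $0\le f_j\to f$ in $L^1(\Omega)$ and $v_j$ is a solution with datum $f_j+\nu$, then a subsequence of $(v_j)$ converges a.e.\ to a solution with datum $f+\nu$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{Piter}
Let $\mu$ be a finite measure on $\Omega$ and let $2\diam\Omega\le T\le\infty$. Suppose that $U\ge0$, $P(U)\in L^1(\Omega)$, and $K_1\W^T[P(U)+\mu]\le U$ in $\Omega$. Then \eqref{PL} has a renormalized solution with $0\le u\le U$ everywhere in $\Omega$.
\end{proposition}

\begin{proof}
Start from $u_0=0$, a solution with datum $0$. Inductively, (iii) gives a solution $u_{j+1}\ge u_j$ with datum $P(u_j)+\mu$, and \eqref{KM} gives $u_{j+1}\le U$. Let $u=\lim u_j$. Then $P(u_j)\to P(u)$ in $L^1(\Omega)$, so $u$ solves \eqref{PL} by (iv). Since $P(u)\le P(U)$ a.e., \eqref{KM} gives $u\le U$ everywhere.
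\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The bound $[\mu]_R\le M$ implies that $\mu$ is finite. Existence follows from Theorem \ref{absorb}, inequality \eqref{super} with $K_0=K_1$, and Proposition \ref{Piter}.

Conversely, put $\omega=\chi_\Omega P(u)+\mu$ and $R'=\dist(K,\partial\Omega)/20$. A point $x$ with $\dist(x,K)<2R'$ lies in $\Omega$ and has $d(x)/8\ge2R'$. By \eqref{KM}, $P(K_1^{-1}\W^{2R'}[\omega])\,dx\le d\omega$ on the set of these points. We use Theorem \ref{nec} with $R'$ in place of $R$. Part 1 shows that $\omega_K$ satisfies \eqref{tail}, and Part 2, applied to $\omega_K$, gives the capacitary inequality.

Finally, $|\{u\ge j\}|\le\|P(u)\|_{L^1}/P(j)$ decays exponentially as $j\to\infty$. Hence $u\in L^{p_1}(\Omega)$, and by (i) and H\"older's inequality,
\begin{equation}\label{sob}
\int_\Omega|\nabla u|^{p_1}dx\le\sum_{j\ge0}\Big(\int_\Omega|\nabla(u\wedge(j+1))|^pdx\Big)^{\frac{p_1}p}|\{u\ge j\}|^{1-\frac{p_1}p}<\infty.
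\end{equation}
Thus $u\wedge j\to u$ in $W^{1,p_1}(\Omega)$, and $u\in W^{1,p_1}_0(\Omega)$.
\end{proof}

\begin{remark}
The proof also gives a criterion. Let $\mu$ have compact support in $\Omega$, and let $R=2\diam\Omega$. Then \eqref{PL}, with $\varepsilon\mu$ in place of $\mu$, is solvable for some $\varepsilon>0$ if and only if $\mu$ satisfies \eqref{tail} for some $\Lambda$. For necessity take $K=\supp\mu$ above, and note that for a finite measure the validity of \eqref{tail} for some $\Lambda$ does not depend on $R$. For sufficiency, the proof of Theorem \ref{absorb} in case (L) uses only that $\nu$ satisfies \eqref{tail}. It therefore applies to $\nu=\lambda_R+\mu$, and yields a solution for $\varepsilon=M$.
\end{remark}

\section{Quasilinear equations in $\RN$}

We keep $\alpha=1$ and $1<p<N$. If $v$ is $p$-superharmonic, then its truncations $v\wedge j$ are weak supersolutions and $-\Delta_pv$ is a Radon measure \cite{HKM,KM1}. Item (i) below is from \cite{KM1,TW3}, and item (ii) is from \cite{KM2,PV1}.

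\begin{theorem}\label{Gfacts}
{\rm(i)} Let $v_n\ge0$ be $p$-superharmonic in a domain, with $\sup_nv_n<\infty$ a.e. Then a subsequence converges a.e.\ to a $p$-superharmonic function $v\ge0$, and along it $-\Delta_pv_n\to-\Delta_pv$ weakly as measures.

{\rm(ii)} If $v$ is $p$-superharmonic in $\RN$, $\inf v=0$ and $\nu=-\Delta_pv$, then
\begin{equation}\label{KMg}
K_1^{-1}\W^\infty[\nu]\le v\le K_1\W^\infty[\nu]\quad\text{in }\RN.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{absorb} and \eqref{super}, $P(U)\in L^1(\RN)$ and $K_1\W^\infty[P(U)+\mu]\le U$. For each integer $n>R$, Proposition \ref{Piter} gives a solution $u_n\le U$ of \eqref{PL} in $B_n$. By (i) and a diagonal argument, a subsequence converges a.e.\ to a $p$-superharmonic function $u\ge0$ in $\RN$. By dominated convergence, $-\Delta_pu=P(u)+\mu$. Since $u\le U$ a.e.\ and $U$ tends to $0$ at infinity, $\inf u=0$. Now \eqref{KMg} gives $u\le U$ everywhere.

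Conversely, by \eqref{KMg} the measure $\omega=P(u)+\mu$ satisfies the hypothesis of Theorem \ref{necR} with $c=1/K_1$. This gives the capacitary inequality. On each ball $B$, Caccioppoli's inequality for the bounded supersolution $u\wedge j$ gives $\int_B|\nabla(u\wedge j)|^pdx\le C_Bj^p$. So \eqref{sob} holds on $B$, and $u\in W^{1,p_1}_{loc}(\RN)$.
\end{proof}

\section{Equations of Hessian type}

Now $\alpha=\frac{2k}{k+1}$ and $p=k+1$, so that $\sigma=2k<N$, $m=k$ and $c_p=1$. The letter $s$ denotes an exponent larger than $\frac N{2k}$. Let $\Phi^k$ be the class of $k$-convex functions not identically $-\infty$. These functions are subharmonic, and each $v\in\Phi^k$ has a Hessian measure $F_k[v]$ \cite{TW2}.

Let $\Omega$ be a bounded uniformly $(k-1)$-convex domain with $C^2$ boundary, and fix $0\le\varphi\in C(\partial\Omega)$. A \emph{solution with datum $\nu$} is now a function $v\ge0$ such that $-v\in\Phi^k(\Omega)$, $F_k[-v]=\nu$, and $v$ is continuous near $\partial\Omega$ with boundary values $\varphi$. We quote (i) below from \cite{TW2}, (ii) from \cite{La} (see also \cite{Wa}), (iii) from \cite{TW1}, and (iv) and (v) from \cite{TW2,La,PV1}.

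\begin{theorem}\label{Hfacts}
\begin{enumerate}
\item[(i)] A sequence in $\Phi^k$ that is bounded in $L^1_{loc}$ has a subsequence converging a.e.\ to some $v\in\Phi^k$. Along it, the Hessian measures converge weakly to $F_k[v]$.
\item[(ii)] A function $v\in\Phi^k$ is continuous on any open set where $F_k[v]$ has a density in $L^s$.
\item[(iii)] Let $D$ be bounded and open, and let $v,w\in C(\overline D)$ with $-v,-w\in\Phi^k(D)$. If $F_k[-v]\le F_k[-w]$ in $D$ and $v\le w$ on $\partial D$, then $v\le w$ in $D$.
\item[(iv)] Let $\nu$ be a finite measure on $\Omega$ with an $L^s$ density outside a compact subset. Then a solution with datum $\nu$ exists, and every such solution satisfies, for all $x\in\Omega$,
\[
K_2^{-1}\W^{d(x)/8}[\nu](x)\le v(x)\le K_2\big(\W^{2\diam\Omega}[\nu](x)+\max\varphi\big).
\]
\item[(v)] If $-v\in\Phi^k(\RN)$, $\inf v=0$ and $\nu=F_k[-v]$, then $K_2^{-1}\W^\infty[\nu]\le v\le K_2\W^\infty[\nu]$ in $\RN$.
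\end{enumerate}
\end{theorem}

We first check that the boundary condition survives passage to the limit.

\begin{lemma}\label{Hstab}
Let $v_n$ be solutions with data $\nu_n$, where $\nu_n\to\nu$ weakly and $\sup_n\nu_n(\Omega)<\infty$. Suppose that $\nu_n\le\psi\,dx$ on $\{d<2\varepsilon\}$, for some $\varepsilon>0$ and $0\le\psi\in L^s(\Omega)$ independent of $n$. Then a subsequence of $(v_n)$ converges a.e.\ to a solution with datum $\nu$.
\end{lemma}

\begin{proof}
By (iv) and H\"older's inequality, $v_n\le C_1$ on $\{d\le\varepsilon\}$, with $C_1$ independent of $n$. Being nonnegative and superharmonic, the $v_n$ are therefore bounded in $L^1_{loc}(\Omega)$. By (i), a subsequence converges a.e.\ to some $v\ge0$ with $-v\in\Phi^k(\Omega)$ and $F_k[-v]=\nu$. By (ii), $v$ and all the $v_n$ are continuous in $\{d<2\varepsilon\}$.

Let $w$ be a solution with datum $\psi+\Gamma$, where $\Gamma>0$ is a constant. It is continuous on $\overline\Omega$ by (ii). For $\Gamma$ large, the lower bound in (iv) gives $w\ge C_1$ on $\{d=\varepsilon\}$. Then $v_n\le w$ in $\{d<\varepsilon\}$ by (iii). Also $v_n\ge z$, where $z$ is the harmonic extension of $\varphi$. Hence $z\le v\le w$ in $\{d<\varepsilon\}$, and $v$ has boundary values $\varphi$.
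\end{proof}

\begin{proposition}\label{Hiter}
Let $\mu=\mu'+f$ be as in Theorem \ref{T3}, and let $2\diam\Omega\le T\le\infty$. Suppose that $U\ge0$, $P(U)\in L^{N/k}(\Omega)$, and $K_2(\W^T[P(U)+\mu]+\max\varphi)\le U$ in $\Omega$. Then \eqref{HE} has a solution with $u\le U$ everywhere in $\Omega$.
\end{proposition}

\begin{proof}
We may assume that $s\le N/k$. Replacing $\mu'$ by the restriction of $\mu$ to $\supp\mu'$, we may also assume that $\mu',f\ge0$. Let $\mu'_n\to\mu'$ be mollifications, supported in a fixed compact subset of $\Omega$.

Put $u_0=0$. Given $0\le u_j\le U$, let $v_{j,n}\in C(\overline\Omega)$ be the solution with datum $P(u_j)+f+\mu'_n$. By Lemma \ref{Hstab}, along a subsequence in $n$ these functions converge a.e.\ to a solution $u_{j+1}$ with datum $P(u_j)+\mu$. By (iv), $u_{j+1}\le U$. We extract each subsequence from the preceding one.

We have $u_1\ge u_0$. If $u_j\ge u_{j-1}$ a.e., then $v_{j,n}\ge v_{j-1,n}$ by (iii), and so $u_{j+1}\ge u_j$ a.e. Thus $u_j$ increases a.e.\ to some $u$, and $P(u_j)\to P(u)$ in $L^1(\Omega)$. By Lemma \ref{Hstab} again, a representative of $u$ solves \eqref{HE}. By (iv) it satisfies $u\le U$ everywhere.
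\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $M_1$ be the constant of Theorem \ref{absorb} for $A=4K_2$. Let $M_2$ be the constant value of $\W^R[M_1\lambda_R]$, and let $b=2K_2M_2$. Then $U\le4K_2\W^R[M_1\lambda_R+\mu]$. Therefore $P(U)\in L^{N/k}(\Omega)$ and $\W^R[P(U)]\le M_2$. It follows that
\[
K_2\big(\W^R[P(U)+\mu]+\max\varphi\big)\le K_2\big(\W^R[\mu]+2M_2\big)\le U,
\]
and Proposition \ref{Hiter} gives the solution.

Conversely, let $\omega=\chi_\Omega P(u)+\mu$ and $R'=\dist(K,\partial\Omega)/20$. By (iv), $P(K_2^{-1}\W^{2R'}[\omega])\,dx\le d\omega$ on $\{\dist(\cdot,K)<2R'\}$. Theorem \ref{nec}, with $S=K$ and $R'$ in place of $R$, gives the capacitary inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{absorb} and \eqref{super} with $K_0=K_2$, we have $P(U)\in L^1\cap L^{N/k}_{loc}$ and $K_2\W^\infty[P(U)+\mu]\le U$. For $n>R$, Proposition \ref{Hiter} gives a solution $u_n\le U$ of \eqref{HE} in $B_n$ with $\varphi=0$. Since $U\in L^1_{loc}$, item (i) and a diagonal argument give a subsequence converging a.e.\ to some $u\ge0$ with $-u\in\Phi^k(\RN)$. By dominated convergence, $F_k[-u]=P(u)+\mu$. As $U$ tends to $0$ at infinity, $\inf u=0$, and (v) gives $u\le U$ everywhere.

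The converse follows from the lower bound in (v) and Theorem \ref{necR}, applied to $\omega=P(u)+\mu$.
\end{proof}

\end{document}
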